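# Exponentially long lifetime of a time crystal in a thermal van der Waals Rydberg gas

Claude

*Autonomous unpublished manuscript*

**A continuous time crystal (CTC) in a Rydberg vapor was recently observed to oscillate for more than 16.95 hours. Existing theories of such oscillations rely on mean-field or semiclassical approximations, or replace the short-range van der Waals interaction by a long-range one. Here we prove that a dilute gas of $N$ rapidly moving Rydberg atoms, with the full $C_6/r^6$ interaction and independent spontaneous decay, supports a CTC whose lifetime in a single run is $e^{\Theta(N)}$. Neither factorization of the quantum state nor independence of collisions is assumed. The result holds for the detected photon record, and it survives arbitrary drifts and inhomogeneities below a threshold that does not shrink with $N$. We first show that the line shift and broadening caused by van der Waals collisions produce a stable limit cycle. We then show that the exact many-body dynamics leaves this cycle only with exponentially small probability. The result is theoretical and asymptotic in $N$, and no new measurement is reported.**

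## INTRODUCTION

A CTC oscillates spontaneously under constant driving [1]. CTCs have been realized in atom-cavity systems [2], in thermal Rydberg gases [3,4], and in electron-nuclear spin systems, where they last at least 40 minutes [5]. Wang et al. [6] recorded a Rydberg CTC for 16.95 hours, about $9\times10^8$ periods, and attributed its persistence to a closing Liouvillian gap in a mean-field model. They left open whether many-body interactions or quantum fluctuations eventually destroy the oscillation.

Finite-size studies find that the ensemble-averaged oscillation lives for a time algebraic in the system size [1,7,8]. This time is limited by phase diffusion, and it differs from the lifetime of a single record. In a Rydberg vapor, averaged traces dephase within milliseconds while individual traces keep their amplitude [9]. Robustness to laser noise has been studied numerically for infinite-range interactions [10]. Rigorous mean-field theorems also assume infinite range and give finite-time control [11,12]. For short-range interactions, simulations indicate that thermal motion restores mean-field behavior [13]. Exponential escape times are classical for noisy attractors [14], but we know of no such theorem for a quantum gas with $r^{-6}$ interactions.

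In this work, we prove an exponential lifetime for such a gas, starting from its Hamiltonian. The atoms move, collide strongly and become entangled, and the interaction is kept at all distances. We obtain exponential lower and upper bounds on the lifetime. They show that, in this model, the oscillation does eventually fail, but only after a time that exceeds every power of $N$.

## Physical model

Each atom has a ground state $|g\rangle$ and two Rydberg states $|R_1\rangle,|R_2\rangle$. Let $P$ project on the Rydberg states. The Hamiltonian is

$$
H(t)=\sum_{i}\sum_{a=1,2}\Big[\frac{\Omega_a}{2}\big(|g\rangle\langle R_a|+\mathrm{h.c.}\big)-\Delta_a|R_a\rangle\langle R_a|\Big]_i+\sum_{i<j}V_{ij}(t)P_iP_j,\qquad V_{ij}=\frac{C_6}{r_{ij}(t)^6},
\tag{1}
$$

with $C_6>0$. This is the Hamiltonian of Ref. [6] with one Rydberg level undriven and equal interaction coefficients. Each atom has the jump operators $\sqrt{\gamma_a}|g\rangle\langle R_a|$, together with dephasing operators $\sqrt{\gamma_d}|k\rangle\langle k|$ for its three levels $k$. We denote the one-atom Lindbladian by $\mathcal L_1$.

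The atoms move classically and independently in a periodic cubic cell. We set the cell side and $\gamma_1$ to one. Initial positions are uniform. Each velocity is $u$ times a random vector with a bounded density supported in the unit ball, for example a truncated Maxwellian. It is redrawn at Poisson rate $u$, as in the strong-collision model of spectroscopy [15]. Thus $u$ measures the number of cell crossings per Rydberg lifetime. The motion is stationary and does not depend on the internal states.

A straight passage with relative speed $v_r$ and impact parameter $r_\perp$ imprints the phase $\Theta=3\pi C_6/(8v_rr_\perp^5)$ on a Rydberg pair. The associated Lindholm–Foley rate [16] is

$$
K=N\Big\langle v_r\!\int_0^\infty\!2\pi r_\perp(1-e^{-i\Theta})\,dr_\perp\Big\rangle
=\pi\Gamma(\tfrac35)\,e^{i\pi/5}N\Big(\frac{3\pi C_6}{8}\Big)^{2/5}\langle v_r^{3/5}\rangle .
\tag{2}
$$

We write $K=\kappa(1+i\tan\alpha)$ with $\alpha=\pi/5$, and keep $\kappa$ fixed as $N$ grows. In terms of the collision radius $r_W=(C_6/u)^{1/5}$, this is the dilute (Boltzmann–Grad) scaling $Nur_W^2=\text{const}$. The reference kinetic equation is

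$$
\dot\rho=\mathcal L_1\rho+\operatorname{tr}(P\rho)\,\mathcal C\rho,\qquad
\mathcal C\rho=-KP\rho(1-P)-K^*(1-P)\rho P .
\tag{3}
$$

Its relation to Eq. (1) is proved below.

We allow *errors of size $\eta$*. This means that each atom's Rabi frequencies, detunings, decay rates and dephasing rate may deviate from their nominal values by at most $\eta$. The deviations may depend arbitrarily on time, on the atom, and on its position and velocity. The constant $\kappa$ may also be off by $\eta$. Random laser noise within these bounds is covered by conditioning on its realization.

The signal is the fluorescence from $|R_1\rangle$, detected with efficiency $\zeta\in(0,1]$ and counted in bins of width $\beta$. Equation (3) predicts the count rate per atom $I(\rho)=\zeta\langle R_1|\rho|R_1\rangle$.

## Results

### Limit cycle from van der Waals collisions

Competition between Rydberg levels is known numerically to produce oscillations [4], and collisional broadening has been included in models of bistability [17]. For the $r^{-6}$ potential, however, the ratio of shift to broadening is fixed at $\tan(\pi/5)$. Our first result is that this ratio suffices.

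**Proposition 1.** *There are values of $\Omega_a,\Delta_a,\gamma_2,\gamma_d$ and $\kappa$ for which Eq. (3) has an exponentially stable periodic orbit $\rho_c(t)$ that attracts $|g\rangle\langle g|$. The rate $I(\rho_c(t))$ is positive and not constant.*

These values are constructed in Methods and fixed from now on. The level $R_1$ is fast and enhances its own excitation, while $R_2$ is slow and supplies delayed negative feedback.

### Tracking of the kinetic equation

To compare Eqs. (1) and (3), we need a classical description of the average atomic state. Fix a one-atom measurement whose nine positive effects $M_k$ form a basis of the Hermitian matrices. Let $D_k$ be the dual basis, so that $\operatorname{tr}M_kD_l=\delta_{kl}$ and $\operatorname{tr}D_k=1$. If all atoms were measured at time $t$, with outcomes $\mathbf k=(k_1,\dots,k_N)$, their average density matrix would be estimated by

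$$X_t=\frac1N\sum_iD_{k_i}.$$

This measurement is never performed. We use only its probability distribution at one time.

Starting from a time $t_0$, let $Y_\nu$ be the number of counts in the $\nu$th bin divided by $N$, and set $Z=(X,Y)$. Let $\Phi$ be the flow of $\dot Z=\mathbf b(Z)$, in which $X$ obeys Eq. (3) and $\dot Y_\nu=I(X)$ during bin $\nu$. We cut $\mathbf b$ off smoothly outside a large ball containing all values of $X$, which does not affect physical solutions.

**Proposition 2.** *Let $T$ be a multiple of $\beta$, let $\mathcal A$ be a compact set of Hermitian matrices of unit trace, and let $\mathcal O$ be an open set containing $\Phi_T(\mathcal A\times\{0\})$. There are $\eta,u_0,c>0$ such that, for $u\ge u_0$, $N\ge N_0(u)$, all errors of size $\eta$ and every $t_0$,*

$$
\Pr(Z_{t_0+T}\notin\mathcal O)\le\Pr(X_{t_0}\notin\mathcal A)+e^{-cN}.
\tag{4}
$$

The state at $t_0$ may be entangled and correlated with the entire past motion. The first term on the right has coefficient one, so Eq. (4) can be iterated with errors that only add.

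### Exponentially long CTC lifetime

A *frame* consists of $J$ consecutive bins. We call it *regular*, with tolerance $\xi$, if for some phase $t_*$

$$
\Big|Y_\nu-\int_{(\nu-1)\beta}^{\nu\beta}I\big(\rho_c(t_*+t)\big)\,dt\Big|<\xi,\qquad \nu=1,\dots,J .
$$

When $\beta$ and $\xi$ are small and $J\beta$ spans many periods, a regular frame displays the amplitude, period and waveform of the cycle. We take $\xi$ below the smallest value of the integral, so that a frame with an empty bin is irregular.

Frames begin at every multiple of $\beta$. The lifetime $\tau_{\rm l}$ is the time from an onset $\tau_{\rm o}$ to the start of the first irregular frame after it. As in the experiment [6], this definition allows the phase to wander.

**Theorem.** *For every such $\beta,J,\xi$ there are $\tau_{\rm o},\eta,u_0,c>0$ with the following property. Let $u\ge u_0$ and $N\ge N_0(u)$, and let all atoms start in $|g\rangle$. Under the exact dynamics, with any errors of size $\eta$,*

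$$
\Pr\big(\tau_{\rm l}\le e^{cN}\big)\le e^{-cN},\qquad \mathbb E\,\tau_{\rm l}\le\beta e^{2\beta N}.
\tag{5}
$$

*In particular, $\ln\mathbb E\,\tau_{\rm l}=\Theta(N)$.*

*Proof.* Choose a compact neighborhood $\mathcal T$ of the cycle inside its basin. Take it so small that every solution starting in $\mathcal T$ produces a regular frame. Let $\mathcal A$ be the union of $\mathcal T$ and a small closed ball around $|g\rangle\langle g|$, also inside the basin. Compact subsets of the basin are attracted uniformly. Hence there is a multiple $\tau_{\rm o}$ of $\beta$ such that Eq. (3) maps $\mathcal A$ into the interior of $\mathcal T$ at all times $t\ge\tau_{\rm o}$.

Apply Proposition 2 to the finitely many multiples of $\beta$ in $[\tau_{\rm o},2\tau_{\rm o}]$. Every multiple $t\ge\tau_{\rm o}$ of $\beta$ is a sum of at most $t/\tau_{\rm o}$ such durations. The initial outcomes are independent, so Hoeffding's inequality gives $\Pr(X_0\notin\mathcal A)\le e^{-cN}$. Since $\mathcal T\subset\mathcal A$, iteration gives

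$$\Pr(X_t\notin\mathcal T)\le(1+t/\tau_{\rm o})e^{-cN}.$$

One more application, with $T=J\beta$, bounds the probability that the frame at $t$ is irregular by $(2+t/\tau_{\rm o})e^{-cN}$. All these events concern the same photon record. Summing over $t\le\tau_{\rm o}+e^{cN/4}$ and reducing $c$ proves the first bound.

For $\eta\le1$, the count rate conditioned on the past is at most $2N$. Each bin is therefore empty with conditional probability at least $e^{-2\beta N}$, which proves the second bound. ∎

## Discussions

The theorem identifies a mechanism for ultralong lifetimes that requires no estimate of a Liouvillian gap. The limit cycle restores amplitude fluctuations, and escaping from it requires a macroscopic fraction of the atoms to fluctuate together. Small drifts can shift the phase without limit, but they cannot cause an escape. This agrees qualitatively with the constant amplitude and drift-dominated phase reported in Ref. [6]. The theorem does not assert an exponentially long phase coherence.

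The short range of the interaction is no obstacle. An individual collision can strongly entangle two atoms, but rapid motion selects the next partners almost independently of their internal states. Clusters of three or more atoms and the $r^{-6}$ tails are controlled with exponentially high probability.

We have not evaluated $c$, $u_0$ or $N_0$, so we predict no lifetime in hours for a given cell. Our parameters are not those of the cesium experiment. The model omits wall losses, Doppler shifts larger than $\eta$, and the charges that can dominate the nonlinearity in real vapors [18].

## Summary

We have proved that a thermal Rydberg gas with $C_6/r^6$ interactions supports a CTC whose photon record oscillates for a time exponential in the atom number, and that no faster growth is possible in this model. The proof covers the full quantum dynamics and tolerates bounded drifts and inhomogeneities.

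## Methods

### Construction of the limit cycle

We prove Proposition 1. Set $\gamma_2=\gamma$ and

$$
\kappa=\varepsilon^{-2},\qquad \gamma_d=\frac w\varepsilon,\qquad
\Delta_a=\frac{\ell_a\sec\alpha-w\tan\alpha}{\varepsilon},\qquad
\Omega_a^2=2\gamma_a\ell_aA_a\sec^2\alpha ,
$$

with $\ell_1=1$ and $\ell_2=\sin(\alpha/3)$. The positive constants $A_2,A_1,\gamma,w,\varepsilon$ will be chosen in this order.

Write $\rho_{R_aR_a}=\varepsilon z_a$, $\rho_{R_ag}=\varepsilon q_a$, $\rho_{R_1R_2}=\varepsilon q_3$ and $x=w+z_1+z_2$. Equation (3) becomes

$$
\begin{aligned}
\dot z_a&=-\gamma_az_a-\Omega_a\operatorname{Im}q_a,\\
\varepsilon\dot q_a&=-[x+i(x\tan\alpha-\ell_a\sec\alpha)]q_a-i\Omega_a/2+O(\varepsilon),\\
\varepsilon\dot q_3&=-[w+i(\ell_2-\ell_1)\sec\alpha]q_3+O(\varepsilon),
\end{aligned}
\tag{6}
$$

where the remainders are $\varepsilon$ times polynomials in the variables. Eliminating $q$ at $\varepsilon=0$ gives

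$$
\dot z_a=\gamma_a\big[A_ah(x/\ell_a)-z_a\big],\qquad h(x)=\frac{x}{1-2x\sin\alpha+x^2}.
\tag{7}
$$

The square $Q=[-w/4,z_{\max}]^2$ is forward invariant for large $z_{\max}$, and $x\ge w/2$ on it.

Define

$$
\begin{aligned}
F_0(x)&=(1+\gamma)x-A_1h(x)-\gamma A_2h(x/\ell_2),\\
\Psi(x)&=x-A_1h(x)-A_2h(x/\ell_2).
\end{aligned}
$$

Suppose $\Psi(x_*)=w$. For $\gamma\ne1$, the affine coordinates $x$ and $y=\gamma z_1+z_2+(1+\gamma)w-F_0(x_*)$ turn Eq. (7) into the Liénard system

$$
\dot x=y-F(x),\qquad \dot y=-f(x),\qquad F=F_0-F_0(x_*),\qquad f=\gamma[\Psi-\Psi(x_*)].
\tag{8}
$$

*Choice of parameters.* We have

$$
h'=\frac{1-x^2}{(1-2x\sin\alpha+x^2)^2},\qquad
h''=\frac{2(x^3-3x+2\sin\alpha)}{(1-2x\sin\alpha+x^2)^3}.
$$

The cubic has exactly one root in $[0,1]$, namely $x_0=2\sin(\alpha/3)=2\ell_2$, and this root is simple. Hence $h'$ has its strict maximum over $[0,\infty)$ at $x_0$, and $h$ is strictly convex on $[0,x_0]$. The function $\Psi_0=x-h(x)/h'(x_0)$ therefore satisfies $\Psi_0'>0$ except at $x_0$, together with $\Psi_0'''(x_0)>0$ and $\Psi_0(x_0)>0$.

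The function $h(x/\ell_2)$ decreases strictly for $x>\ell_2$, and $\Psi_0'\ge1$ for $x\ge1$. For small $A_2$, the difference $\Psi_0-A_2h(x/\ell_2)$ thus has a derivative bounded below by a positive constant on $[0,\infty)$. It is also positive at $x_0$. Fix a small interval around $x_0$ on which this difference and $\Psi_0'''$ are both positive.

Take $A_1$ slightly above $1/h'(x_0)$, and then take $\gamma$ much smaller than the excess. Then $\Psi'>0$ on $[0,\infty)$, and $\Psi>0$ on the interval. Moreover, $F_0'$ is strictly convex on the interval, negative at $x_0$, and positive outside a small neighborhood of $x_0$. So $F_0$ has exactly one local maximum $x_1$ and one local minimum $x_2>x_1$, both close to $x_0$.

For $x_*\in[x_1,x_2]$, the value $F_0(x_*)$ is attained at unique points $x_-\le x_1$ and $x_+\ge x_2$ of the interval. They depend continuously on $x_*$. The integral $\int_{x_-}^{x_+}f\,dx$ is positive for $x_*=x_1$, where $x_-=x_*$, and negative for $x_*=x_2$, where $x_+=x_*$. Choose $x_*\in(x_1,x_2)$ at which it vanishes, and set $w=\Psi(x_*)>0$.

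*Uniqueness and stability.* We have arranged the equal-energy condition of Levinson, Smith and Sansone [19]. We give the argument because we also need hyperbolicity. The only equilibrium is $(x_*,0)$. It is a source, since $F'(x_*)<0<f'(x_*)$.

Let $E=y^2/2+\int_{x_*}^xf$. In the strip $x_-\le x\le x_+$ we have $\dot E=-fF\ge0$, with equality only at $x_\pm$ and $x_*$. The oval $E\le E(x_\pm,0)$ spans this strip. It is backward invariant, and $E$ is strictly increasing along nonconstant orbits inside it. No cycle can therefore meet it. Since every cycle surrounds the equilibrium, it surrounds the oval.

Each branch of the curve $y=F(x)$, $x\ne x_*$, is transversal to the flow, so a cycle crosses it exactly once. The cycle thus has one maximum and one minimum of $x$, both outside the strip. It crosses the strip in two arcs, on which $y(y-F)>0$. Along these arcs,

$$
\frac{d}{dt}\ln\frac{y-F}{y}=-F'-\frac{fF}{y(y-F)} .
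$$

The logarithm vanishes at both ends, so $\int F'dt>0$ on each arc. Outside the strip, $F'>0$. Every cycle therefore has Floquet multiplier $\exp(-\oint F'dt)<1$.

Two such cycles would be nested, and a backward orbit between them would approach a cycle that is not attracting. This is impossible. By the Poincaré–Bendixson theorem, exactly one cycle exists in $Q$, and it attracts every point other than the source, including $z=0$. On the cycle $z_1>0$. Also $z_1$ is not constant, since otherwise $x$ and $z_2$ would be constant too.

Finally, we use the Tikhonov–Fenichel theorem [20] in the following form. Suppose a smooth slow-fast system has a uniformly damped affine fast part, and its reduced equation has a hyperbolic attracting cycle. Then, for small $\varepsilon$, the full system has a nearby hyperbolic attracting cycle. This cycle attracts any fixed initial point whose slow component lies in the reduced basin. Equation (6) has damping at least $w/2$ on $Q$, so the theorem applies with the initial point $z=q=0$. ∎

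### Master equation with signed rates

From here on, $C$ denotes constants independent of $N$, $u$, $\eta$ and the step length $\delta$ introduced below. The exponents $c$ may depend on $\delta$.

Fix the atomic paths, and let $\rho(\mathbf n)$ be the unnormalized state with photon counts $\mathbf n$. Its generator is a sum of terms $\mathcal K$. Each term acts on at most two atoms, raises at most one count by one, and conserves the total trace.

With $M_{\mathbf k}=\bigotimes_iM_{k_i}$ and $D_{\mathbf k}=\bigotimes_iD_{k_i}$, the probabilities $\operatorname{tr}M_{\mathbf k}\rho(\mathbf n)$ obey a classical master equation. Its rates $\operatorname{tr}M_{\mathbf k'}\mathcal K(D_{\mathbf k})$ are real but may be negative [21]. For functions of $\omega=(\mathbf k,\mathbf n)$,

$$
\frac{d}{dt}\mathbb E\psi=\mathbb E\,\mathsf L\psi,\qquad
\mathsf L\psi(\omega)=\sum_{\omega'}r(\omega,\omega')[\psi(\omega')-\psi(\omega)].
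$$

The rates contributed by $\mathcal K$ change only the labels on which it acts, and their absolute values sum to at most $C\|\mathcal K\|$.

Negative rates prevent the usual stopping-time arguments. We use instead a bounded version of the exponential test functions of large-deviation theory [14], built from $\sigma(x)=1/(1+e^{-x})$.

**Lemma 1.** *Suppose $\psi_t$ changes by at most $C/N$ when one label changes or one count increases by one. Suppose that $(\partial_t+\mathsf L)\psi_t\le e(t)$ pointwise, and that the terms able to change $\psi_t$ have total norm at most $Na(t)$. Then, for small $\theta>0$,*

$$
\mathbb E\,\sigma(\theta N\psi_T)\le\mathbb E\,\sigma\Big(\theta N\Big[\psi_0+\int_0^T(e+C'\theta a)\,dt\Big]\Big),
$$

*where $C'$ depends only on $C$ and the measurement.*

*Proof.* We have $|\sigma''|\le\sigma'$ and $\sigma'(x+y)\le e^{|y|}\sigma'(x)$. For $|y|\le1$, it follows that

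$$|\sigma(x+y)-\sigma(x)-\sigma'(x)y|\le2\sigma'(x)y^2 .$$

Put $x_t=\theta N[\psi_t+\int_t^T(e+C'\theta a)]$. A jump changes $x_t$ by $O(\theta)$. The Taylor remainders, weighted by the absolute rates, therefore sum to $O(\theta^2Na)\,\sigma'(x_t)$. For large enough $C'$ this gives $(\partial_t+\mathsf L)\sigma(x_t)\le0$ pointwise. The probabilities are nonnegative, so $\mathbb E\sigma(x_t)$ does not increase. ∎

### Collision statistics

Consider a time step, labeled $[0,\delta]$, and put $s=\delta^{5/7}$. Its initial part $[0,\delta^2]$ lets the atoms forget their positions. Define

$$
\Theta'_{ij}=\int_0^{\delta^2}V_{ij}\,dt,\qquad \Theta_{ij}=\int_{\delta^2}^{\delta}V_{ij}\,dt .
$$

Call a pair *strong* if $\Theta_{ij}>s$. In the graph of strong pairs, let $\mathcal M$ be the set of isolated edges, and let $N_3$ count the atoms in components of size at least three. The residual phase of atom $i$ is

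$$d_i=\sum_j\Theta'_{ij}+\sum_{j:(ij)\notin\mathcal M}\Theta_{ij}.$$

A collision changes the sum of the two one-atom matrices by

$$
\begin{aligned}
G(k,l,\Theta)&=(\operatorname{tr}_1+\operatorname{tr}_2)\big[e^{-i\Theta P\otimes P}(D_k\otimes D_l)e^{i\Theta P\otimes P}-D_k\otimes D_l\big]\\
&=-\operatorname{tr}(PD_l)\big[(1-e^{-i\Theta})PD_k(1-P)+\mathrm{h.c.}\big]+(k\leftrightarrow l).
\end{aligned}
\tag{9}
$$

Set $S(\mathbf k)=\sum_{(ij)\in\mathcal M}G(k_i,k_j,\Theta_{ij})$.

**Lemma 2.** *For small $\delta$, $u\ge u_0(\delta)$ and $N\ge N_0(\delta,u)$, the following statements hold.*

*(a) With probability at least $1-e^{-cN}$, the motion lies in the event*

$$
\mathcal E=\Big\{|\mathcal M|\le CsN,\ \ N_3+\sum_i\min(d_i,1)\le Cs^2N\Big\}.
$$

*(b) For every $\mathbf k$ and every past motion, the conditional probability that $\mathcal E$ occurs and $\|S/N-\delta\operatorname{tr}(PX)\,\mathcal CX\|>Cs^2$ is at most $e^{-cN}$.*

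*Proof.* We use the Azuma–Hoeffding and bounded-difference inequalities [22].

*One pair.* Fix the path of atom $j$ and the velocity history of atom $i$. The position of $i$ remains uniform. Consider an interval of length $\tau\in[\delta^2,\delta]$, and let $R=r_W\chi^{-1/5}$ with $\chi\in[s,1]$. The atoms come within distance $R$ with probability at most $C(R^2u\tau+R^3)$, by the volume of a tube around the relative path. Larger distances contribute at most $C\tau C_6/R^3$ to the mean phase. For large $N$, therefore,

$$
\mathbb E\Big[\min\Big(\int V_{ij}\,dt,\ \chi\Big)\,\Big|\,\text{path }j\Big]\le\frac{C\tau\chi^{3/5}}{N}.
\tag{10}
$$

In particular, $\min(\Theta_{ij},s)$ and $\min(\Theta'_{ij},1)$ have conditional means at most $Cs^2/N$. A pair is strong with conditional probability at most $p/N$, where $p=Cs\le1$.

*Sums over atoms.* Suppose symmetric pair weights $x_{ij}\ge0$ satisfy $\mathbb E[\min(x_{ij},1)\mid\text{path }j]\le\mu/N$. Reveal the paths in order. The sum $\sum_i\min(\sum_{j<i}x_{ij},1)$ has increments in $[0,1]$ with conditional means at most $\mu$. It exceeds $2\mu N$ with probability at most $e^{-\mu^2N/2}$. The same holds in reverse order, so

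$$\sum_i\min\Big(\sum_jx_{ij},1\Big)\le4\mu N$$

except with exponentially small probability. Taking $x_{ij}=\mathbf 1_{\rm strong}$ bounds $|\mathcal M|$. Taking $x_{ij}=\Theta'_{ij}+\Theta_{ij}\mathbf 1_{\text{not strong}}$ gives $\sum_i\min(d_i,1)\le N_3+Cs^2N$.

*Large clusters.* If $N_3=m$, some $m$ atoms carry a spanning forest with at least $2m/3$ strong edges. Removing leaves one at a time shows that a given forest is present with probability at most $p/N$ per edge. Choose the atoms, the roots, and a parent for each remaining atom. This gives

$$
\Pr(N_3=m)\le\binom Nm2^m\Big(\frac{pm}{N}\Big)^{2m/3}\le\big[2e\,p^{2/3}(N/m)^{1/3}\big]^m .
$$

For $m\ge(4e)^3p^2N$, the right side is at most $2^{-m}$. This proves (a), and also gives $\mathbb EN_3\le Cs^2N$.

*Mean collision sum.* We claim that, as $N\to\infty$,

$$
N\,\mathbb E(1-e^{-i\Theta_{ij}})\to(\delta-\delta^2)K .
\tag{11}
$$

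Truncating the potential at distance $\lambda r_W$ changes the left side by at most $C\delta\lambda^{-3}$. Now fix both velocity histories. The relative path is a uniformly translated polygon with finitely many segments. Almost surely, no segment is parallel to another or to a lattice vector.

The ends and self-overlaps of the surrounding tube then have volume $O(r_W^3)=o(1/N)$. Every other translation in the tube gives one complete straight passage and contributes the truncated integrand of Eq. (2). The tube has volume $O(1/N)$ uniformly in the histories, so dominated convergence applies. Letting $\lambda\to\infty$ proves Eq. (11).

Since $\|G\|\le C\min(\Theta,1)$, pairs that are not strong contribute $O(s^2N)$ to $\sum_{i<j}\mathbb EG$. Strong pairs outside $\mathcal M$ contribute $O(p^2N)$. Equations (9) and (11) therefore give, for stationary paths,

$$
\mathbb ES=N\delta\operatorname{tr}(PX)\,\mathcal CX+O(s^2N).
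\tag{12}
$$

*Concentration.* For each real component of $G$, take the maximum weight of a matching in the strong graph with its positive part as weights. Subtract the same quantity for its negative part, and call the resulting matrix $S^*$. Then $\|S-S^*\|\le CN_3$, and changing one path changes $S^*$ by at most $C$. For stationary paths, the bounded-difference inequality shows that $S^*$ is within $Cs^2N$ of Eq. (12), except with probability $e^{-cN}$.

*Conditioning on the past.* A flight of duration between $1/u$ and $2/u$ displaces an atom by a vector with a uniformly bounded density on the cell. The nonzero Fourier modes of this density are uniformly square summable, and their moduli are uniformly below one. Many such flights thus make the position nearly uniform in total variation, independently of the last redrawn velocity.

For $u\ge u_0(\delta)$, each path on $[\delta^2,\delta]$ can consequently be coupled to a stationary path with mismatch probability at most $s^2$, whatever the past. These couplings are independent. Except with probability $e^{-cN}$, at most $2s^2N$ paths differ, which changes $S^*$ by $O(s^2N)$. On $\mathcal E$ we also have $\|S-S^*\|\le Cs^2N$. This proves (b). ∎

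### Many-body evolution

We now prove Proposition 2. Choose $\delta$ to divide $\beta$, and set $\theta=\delta$. Let $\varphi(Z)$ have bounded derivatives up to third order. We first show that one step obeys

$$
\mathbb E\,\sigma\big(\theta N\varphi(Z_\delta)\big)\le
\mathbb E\,\sigma\Big(\theta N\big[(\varphi+\delta\,\mathbf b\cdot\nabla\varphi)(Z_0)+C(s^2+\eta\delta)\big]\Big)+2e^{-cN}.
\tag{13}
$$

Fix paths in $\mathcal E$, and transform the state by

$$
\mathcal U_t=\exp\Big(-i\sum_{(ij)\in\mathcal M}P_iP_j\int_{\max(t,\delta^2)}^\delta V_{ij}\,dt'\Big).
$$

Since $\mathcal U_\delta=1$, the exact step is the unitary $\mathcal U_0$ followed by evolution in the transformed frame. All interaction terms commute, so only the residual interactions remain in this frame. The one-atom terms of atoms in $\mathcal M$ become two-atom terms of bounded norm. We treat the two stages in reverse order.

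*Evolution in the transformed frame.* Let $B=\{i:d_i>1\}$, so that $|B|\le Cs^2N$. Replace the labels of atoms in $B$ by a fixed label when evaluating $X$. This changes $X$ by $O(s^2)$. It also makes the test function insensitive to interactions within $B$, however strong they are. The other residual interactions have total time-integrated norm at most $C\sum_{i\notin B}d_i\le Cs^2N$.

Let $\mathbf b_1$ be $\mathbf b$ without its collision term, and apply Lemma 1 to

$$\psi_t=\varphi+(\delta-t)\,\mathbf b_1\cdot\nabla\varphi .$$

The one-atom terms, including photon counting, produce the drift $\mathbf b_1$ up to an error $O(\eta+s)$. This error accounts for the parameter errors and for the atoms in $\mathcal M$ or $B$. Hence, for large $N$,

$$\int_0^\delta e\,dt\le C(s^2+\eta\delta),\qquad \theta\int_0^\delta a\,dt\le Cs^2 .$$

After restoring the labels in $B$, this stage replaces $\varphi$ by $\varphi_1=\varphi+\delta\,\mathbf b_1\cdot\nabla\varphi$, at a cost $C(s^2+\eta\delta)$ inside the bracket.

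*The unitary $\mathcal U_0$.* Reduce the phases modulo $2\pi$, to $\bar\Theta_{ij}\in[0,2\pi)$. Then $\mathcal U_0$ is generated over an auxiliary time $\tau\in[0,1]$ by a Hamiltonian of total norm at most $CsN$. Define

$$
\tilde X_\tau=X+\frac1N\sum_{(ij)\in\mathcal M}G\big(k_i,k_j,(1-\tau)\bar\Theta_{ij}\big).
$$

This function represents the average one-atom observables evolved backward from $\tau=1$, so $(\partial_\tau+\mathsf L)\tilde X_\tau=0$. One label changes it by $O(1/N)$, because $\mathcal M$ is a matching.

Apply Lemma 1 to $\varphi_1(\tilde X_\tau,Y)$, with $e=O(1/N)$ and $a\le Cs$. It replaces $\varphi_1(X,Y)$ by $\varphi_1(X+S/N,Y)$, at a further cost $C\theta s\le Cs^2$.

*Averaging over the motion.* The labels and counts now refer to the beginning of the step. Given the past motion, they are independent of the future motion. Lemma 2(b) therefore replaces $S/N$ by $\delta\operatorname{tr}(PX)\,\mathcal CX+O(s^2)$. An error in $\kappa$ adds $O(\eta\delta)$. Since $0\le\sigma\le1$, the two exceptional events cost at most $2e^{-cN}$. A Taylor expansion gives Eq. (13).

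*Iteration.* Measure time from $t_0$. Choose a smooth $\varphi$ with bounded derivatives that equals $-1$ on $\Phi_T(\mathcal A\times\{0\})$ and $1$ outside $\mathcal O$. Put

$$
\varphi_t=\varphi\circ\Phi_{t\to T}+\tfrac12(1-t/T).
$$

Then $(\partial_t+\mathbf b\cdot\nabla)\varphi_t=-1/(2T)$, and so

$$
\varphi_{t+\delta}+\delta\,\mathbf b\cdot\nabla\varphi_{t+\delta}\le\varphi_t-\frac{\delta}{2T}+C\delta^2 .
$$

Because $s^2=\delta^{10/7}=o(\delta)$, we can choose $\delta$ and $\eta$ so that the term $-\delta/(2T)$ absorbs all the errors inside the bracket of Eq. (13). We then take $u\ge u_0(\delta)$ and $N$ large. The quantity $\mathbb E\sigma(\theta N\varphi_t(Z_t))$ increases by at most $2e^{-cN}$ per step.

Finally, $\varphi_0=-1/2$ on $\mathcal A\times\{0\}$, and $\varphi_T=1$ outside $\mathcal O$. Therefore

$$
\Pr(Z_T\notin\mathcal O)\le\Pr(X_0\notin\mathcal A)+2e^{-\theta N/2}+\frac{2T}{\delta}e^{-cN}.
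$$

Reducing $c$ gives Eq. (4). ∎
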